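\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\one}{\mathbb{I}}
\newcommand{\val}{\textup{val}}
\newcommand{\pos}{\textup{pos}}
\newcommand{\score}{\textup{sc}}
\newcommand{\sw}{\textup{SW}}
\newcommand{\impliedsw}{\sw_{\textup{im}}}
\newcommand{\opt}{\textup{OPT}}
\newcommand{\med}{\textup{\textsc{Mean}}}

\title{\bf One query per agent:\\A short proof of constant distortion in impartial culture electorates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
{\em Average distortion} compares the expected social welfare of the best alternative with that of the elected one when the agents' values are random. For independent and identically distributed {\em binary} values, Caragiannis and Fehrs proved that their mechanism \med, which sees the rankings and asks each agent for a single value, has average distortion at most $27$.

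We give a short and elementary proof of this theorem, which also lowers the bound to $4$. It applies to the same mechanism, with any tie-breaking, for all numbers of agents and alternatives and all binary distributions. The proof rests on one observation: learning that an alternative is optimal can only make its rivals less likely to be liked. The rest is linearity of expectation and the location of the median of a binomial distribution.
\end{abstract}

\section{Introduction}

A ranking tells us which alternatives an agent prefers, but not by how much. A voting rule that sees only rankings may therefore elect an alternative of low {\em social welfare}, i.e., of low total value to the agents. The {\em distortion} of \citet{PR06} measures this loss in the worst case, and \citet{ABFV21} showed that a few queries for the agents' actual values can reduce it substantially.

\citet{CF23} asked what queries can achieve {\em on average}, when all values are drawn independently from one distribution. The rankings are then uniformly random and form an {\em impartial culture electorate}. With $m$ alternatives, they showed that every voting rule has average distortion $\Omega(m)$, already for values in $\{0,1\}$. Their main result is that, for such values, one query per agent brings the average distortion down to a constant: their mechanism \med\ guarantees $27$ \citep[Theorem~6]{CF23}.

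The mechanism is very simple, but its analysis is long. It splits the binary distributions into three families. For two of them, it uses an exchange argument to show that the expected optimum does not decrease when the values of $1$ are spread evenly among the agents, and then covers the resulting balanced electorates by smaller ones. These steps occupy three appendices in addition to the main proof.

\subsection{Overview of our contribution}

We prove the theorem with $4$ in place of $27$ (Theorem~\ref{thm:main}). Instead of estimating the optimum through auxiliary electorates, we follow the optimal alternative itself and ask how much of its support the mechanism gets to see. Mechanism \med\ looks at the top $\tau$ positions of each ranking, where $\tau$ is roughly the expected number of alternatives that an agent likes. It can miss support for two reasons.

First, an agent who likes the optimal alternative may rank it below position $\tau$. For this to be likely, she must like many other alternatives too. But those are rivals of the optimal alternative, so she likes each of them with at most the usual probability (Lemma~\ref{lem:top}). Second, an agent may answer her query with $0$, in which case the mechanism ignores her. Since the answers are independent of the rankings, this loss is easy to account for (Lemma~\ref{lem:answers}).

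Each lemma takes a few lines and holds for all parameters at once. We need no balancing or covering argument, no concentration inequality, and none of the lemmas of \citet{CF23}.

\subsection{Further related work}

The closest work is that of \citet{CF23}, and we know of no other proof of their theorem. We take from them the mechanism, the use of implied social welfare as a lower bound, and the appeal to the binomial median. The stochastic model goes back to \citet{BCHLPS15}. The independence between an agent's ranking and her sorted values is used in both papers, and also by \citet{GKPSZ23}, who study a related notion of expected distortion without queries. Our observation about rivals is the one-variable case of the correlation inequality of \citet{H60}; we prove it where it is used. Bounding the chance that an element survives a cut-off through the expected number of its competitors is a familiar step in the analysis of contention resolution schemes \citep{CVZ14}. What is new here is the application of these ideas to the optimal alternative.

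In the worst-case model, \citet{AFV26} recently obtained constant distortion with $O(\log m)$ queries per agent, matching a lower bound of \citet{CF23} for deterministic mechanisms. For the wider literature, see the survey of \citet{AFSV21}.

\section{Preliminaries}\label{sec:prelim}

There is a set $N$ of $n\geq 1$ agents and a set $A$ of $m\geq 1$ alternatives. Fix $p\in(0,1]$; for $p=0$, all values are zero and there is nothing to prove. The values $\val_i(a)$, for $i\in N$ and $a\in A$, are independent, and each equals $1$ with probability $p$ and $0$ otherwise. We call their collection $v$ the {\em valuations}, and say that agent $i$ {\em likes} $a$ if $\val_i(a)=1$. Every agent ranks the alternatives in non-increasing order of value, breaking ties uniformly at random and independently of the other agents. The rankings form the {\em profile} $P$, and $\pos_i(a)$ is the position of $a$ in the ranking of agent $i$. We write
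\[
\sw(a)=\sum_{i\in N}\val_i(a) \qquad\text{and}\qquad \opt=\E\Big[\max_{a\in A}\sw(a)\Big]
\]
for the {\em social welfare} of $a$ and for the expected optimum.

A mechanism knows $p$, sees $P$, queries some of the values, and returns an alternative $\widehat a$. Its {\em average distortion} is the ratio $\opt/\E[\sw(\widehat a)]$.

Let $X_i$ be the number of alternatives that agent $i$ likes. These alternatives fill her top $X_i$ positions and, given $v$, they do so in uniformly random order. The variables $X_i$ are independent and binomial with parameters $m$ and $p$. Moreover, {\em the vector $(X_i)_{i\in N}$ is independent of $P$}. Indeed, a profile and a vector of counts $(x_i)_{i\in N}$ together determine $v$, so they occur jointly with probability
\[
\prod_{i\in N}\frac{p^{x_i}(1-p)^{m-x_i}}{x_i!\,(m-x_i)!},
\]
which is the same for every profile.

The only outside result that we use is that a binomial distribution with parameters $m$ and $p$ has a median between $\lfloor pm\rfloor$ and $\lceil pm\rceil$ \citep{KB80}. In particular,
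\begin{equation}\label{eq:median}
\Pr\big[X_i\geq\lfloor pm\rfloor\big]\geq 1/2.
\end{equation}

\section{Average distortion at most 4 with one query per agent}\label{sec:main}

A query at position $\tau$ of agent $i$'s ranking returns $1$ exactly when $X_i\geq\tau$. Such an answer certifies that she likes all of her top $\tau$ alternatives. The mechanism counts these certificates.

\begin{definition}[mechanism \med; \citealp{CF23}]
Let $\tau=\max\{1,\lfloor pm\rfloor\}$. Mechanism \med\ queries position $\tau$ of every ranking and returns any alternative $\widehat a$ that maximizes the {\em implied social welfare}
\[
\impliedsw(a)=\sum_{i\in N}\one\{X_i\geq\tau \text{ and } \pos_i(a)\leq\tau\}.
\]
\end{definition}

\begin{theorem}\label{thm:main}
For all $n$, $m$, and $p$, and however ties are broken, mechanism \med\ has average distortion at most $4$.
\end{theorem}

\begin{proof}
Let $N^+=\{i\in N: X_i\geq 1\}$ be the set of agents who like some alternative. We compare both the optimum and the mechanism with the highest $\tau$-approval score among these agents, where the score of $a$ is
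\[
\score(a)=\sum_{i\in N^+}\one\{\pos_i(a)\leq\tau\}.
\]
We begin with the optimum.

\begin{lemma}\label{lem:top}
$\displaystyle \E\Big[\max_{a\in A}\score(a)\Big]\geq\Big(1-\frac{\tau+2}{4\tau}\Big)\cdot\opt$.
\end{lemma}

\begin{proof}
Fix an order on $A$, and let $a^*$ be the first alternative of maximum social welfare; it depends on $v$ only. Given $v$, an agent $i$ who likes $a^*$ belongs to $N^+$ and ranks $a^*$ in her top $\tau$ positions with probability
\[
\min\Big\{1,\frac{\tau}{X_i}\Big\}\geq 1-\frac{X_i}{4\tau}.
\]
The inequality holds because $\frac{\tau}{x}+\frac{x}{4\tau}\geq 1$ for $x>0$. Summing over these agents and taking expectations, we get
\begin{equation}\label{eq:score}
\E\Big[\max_{a\in A}\score(a)\Big]\geq\E[\score(a^*)]\geq\opt-\frac{1}{4\tau}\sum_{i\in N}\E[\val_i(a^*)\,X_i].
\end{equation}

To bound the last sum, fix $i$ and $a$, and let $W$ be the indicator of the event that $a^*=a$ and $i$ likes $a$. Consider a rival $b\neq a$. Freeze all values except $\val_i(b)$, and let $w_0$ and $w_1$ be the values of $W$ when $\val_i(b)$ is $0$ and $1$. Lowering the welfare of a rival cannot stop $a$ from being $a^*$, so $w_1\leq w_0$, and hence $pw_1\leq p\,\big(pw_1+(1-p)w_0\big)$. Averaging over the frozen values gives
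\[
\E[W\,\val_i(b)]\leq p\,\E[W].
\]
We add this up over the $m-1$ rivals and use $W\,\val_i(a)=W$ and $pm<\tau+1$, to obtain
\[
\E[W X_i]\leq\big(1+p(m-1)\big)\E[W]\leq(\tau+2)\,\E[W].
\]
Summing over all $a$ and $i$ shows that the sum in~\eqref{eq:score} is at most $(\tau+2)\cdot\opt$.
\end{proof}

We turn to the mechanism. Let $\rho=\Pr[X_i\geq\tau\mid X_i\geq 1]$, which is the same for all agents.

\begin{lemma}\label{lem:answers}
$\displaystyle \E[\sw(\widehat a)]\geq\rho\cdot\E\Big[\max_{a\in A}\score(a)\Big]$.
\end{lemma}

\begin{proof}
Condition on $P$ and $N^+$. This fixes all scores; let $a$ be an alternative with the highest one. Since the counts are independent of each other and of $P$, every agent in $N^+$ has $X_i\geq\tau$ with conditional probability $\rho$, while no other agent has $X_i\geq\tau$. So the conditional expectation of $\impliedsw(a)$ is $\rho\cdot\score(a)$. The lemma follows, because we always have $\sw(\widehat a)\geq\impliedsw(\widehat a)\geq\impliedsw(a)$.
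\end{proof}

Together, the two lemmas give
\[
\E[\sw(\widehat a)]\geq\rho\cdot\Big(1-\frac{\tau+2}{4\tau}\Big)\cdot\opt.
\]
If $\tau=1$, then $\rho=1$ and the term in parentheses equals $1/4$. If $\tau\geq2$, then $\tau=\lfloor pm\rfloor$, so $\rho\geq\Pr[X_i\geq\tau]\geq1/2$ by~\eqref{eq:median}, and the term in parentheses is at least $1/2$. Either way, $\E[\sw(\widehat a)]\geq\opt/4$.
\end{proof}

\section{Discussion and open problems}

With arbitrary tie-breaking, the constant in Theorem~\ref{thm:main} cannot be lowered below $2$. To see this, take a single agent, $p=1/2$, and $m$ even, and break ties in favour of the alternative that the agent ranks lowest. Then \med\ obtains welfare $1$ if $X_1\geq m/2$ and welfare $0$ otherwise. Its expected welfare tends to $1/2$ as $m$ grows, whereas $\opt=1-2^{-m}$. We leave open where in $[2,4]$ the exact constant lies.

\citet{CF23} also use \med\ inside a randomized one-query mechanism for general distributions. Their analysis invokes the guarantee of \med\ as a black box, so Theorem~\ref{thm:main} can be substituted there. This improves only the constant in their logarithmic bound, and does not settle their question of whether few queries give constant average distortion for every distribution. The observation about rivals does not require binary values, and it would be interesting to know whether it helps with that question.

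\end{document}
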